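\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Balg}{\mathbf{B}}
\newcommand{\Ualg}{\mathbf{U}}
\newcommand{\Palg}{\mathbf{P}}
\newcommand{\Lalg}{\mathbf{L}}
\newcommand{\Malg}{\mathbf{M}}
\newcommand{\Talg}{\mathbf{T}}
\newcommand{\Halg}{\mathbf{H}}
\newcommand{\Salg}{\mathbf{S}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Nn}{\operatorname{N}}
\newcommand{\Cen}{\operatorname{C}}
\newcommand{\Zz}{\operatorname{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
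\newtheorem{remark}[theorem]{Remark}

\title[Harish-Chandra series and degrees of $p'$-characters]
{Harish-Chandra series and degrees of $p'$-characters in finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Galg$ be a connected reductive group over a field $\F_q$ of
characteristic $p$, with Frobenius map $F$ and $F$-stable Borel subgroup
$\Balg$. Suppose that $p$ is good or that $q>3$. The relative McKay equality
amounts to a bijection between the $p'$-characters of $\Galg^F$ and of
$\Balg^F$ which preserves central characters. We prove that the bijection can
be made compatible with Harish-Chandra induction, so that it also respects the
central characters of Levi subgroups. We then prove that there is a relative
McKay bijection $\chi\mapsto\psi$ such that $\psi(1)$ divides $\chi(1)$, provided
that the components of $\Galg^F$ avoid a finite list. Exceptions do occur, but
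not for split groups with connected center. The main tool is an equivariant
decomposition of the space spanned by the chambers of a real hyperplane
arrangement.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
For a finite group $G$ and a prime $p$, write $\Irr_{p'}(G)$ for the set of
irreducible characters of $G$ whose degree is not divisible by $p$, and
$\Irr_{p'}(G|\nu)$ for the set of those lying over a character $\nu$ of a central
subgroup. The McKay conjecture, proved by Cabanes and Sp\"ath~\cite{CS}, states
that $|\Irr_{p'}(G)|$ does not change when $G$ is replaced by the normalizer of
a Sylow $p$-subgroup. Its relative form is the same statement for
$|\Irr_{p'}(G|\nu)|$.

Let $\Galg$ be a connected reductive group defined over a field $\F_q$ of
characteristic $p$, with Frobenius map $F$. Fix an $F$-stable Borel subgroup
$\Balg=\Ualg\rtimes\Talg$, where $\Talg$ is an $F$-stable maximal torus. Groups
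of $F$-fixed points are denoted by the corresponding italic letters, and we put
$Z=\Zz(\Galg)^F$. \emph{We assume throughout that $p$ is good for $\Galg$ or that
$q>3$.} Brunat~\cite{Br} proved that
\begin{equation}\label{eq:rel}
|\Irr_{p'}(G|\nu)|=|\Irr_{p'}(B|\nu)|\qquad\text{for all }\nu\in\Irr(Z),
\end{equation}
when $p$ is good and $H^1(F,\Zz(\Galg)/\Zz(\Galg)^\circ)$ is trivial or of prime
order. Brunat--Himstedt~\cite{BH}, Maslowski~\cite{Mas}, Sp\"ath~\cite{Sp} and
Ruhstorfer~\cite{Ru} treated further groups and added equivariance properties.
The strongest result in this line is due to Farmar and Taylor~\cite{FT}. For
every $\Galg$, they give a bijection realizing~(\ref{eq:rel}) which commutes with
group automorphisms and $p$-adic Galois automorphisms, and which preserves
$p$-local Schur indices and degrees modulo $p$ up to sign.

We strengthen~(\ref{eq:rel}) in two other directions. The first replaces the
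center of $G$ by the centers of all Levi subgroups at once. Let $\mathcal L$ be
the set of Levi complements containing $\Talg$ of $F$-stable parabolic subgroups
of $\Galg$, and put $W=\Nn_G(\Talg)/T$. A \emph{pair} $(\Lalg,\theta)$ consists of
$\Lalg\in\mathcal L$ and a linear character $\theta$ of $Z_L=\Zz(\Lalg)^F$. We
write $(\Lalg,\theta)\leq(\Malg,\omega)$ if $\Lalg\subseteq\Malg$ and $\theta$
restricts to $\omega$ on $Z_M$. We write $b\preceq a$ if $b'\leq a$ for some
$W$-conjugate $b'$ of $b$.

Every $\psi\in\Irr_{p'}(B)$ determines a pair. Indeed, $\psi$ lies over a linear
character $\phi$ of $U$. Let $\Lalg_\psi$ be the standard Levi subgroup
corresponding to the $F$-orbits of simple roots on whose root subgroups $\phi$ is
non-trivial. The stabilizer of $\phi$ in $T$ is $Z_{L_\psi}$, so that
\begin{equation}\label{eq:psi}
\psi=\Ind_{Z_{L_\psi}U}^B(\theta_\psi\otimes\phi)
\end{equation}
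for a unique $\theta_\psi\in\Irr(Z_{L_\psi})$. The pair
$a_\psi=(\Lalg_\psi,\theta_\psi)$ does not depend on $\phi$. We denote
Harish-Chandra induction by $R_L^G$.

\begin{theorem}\label{main}
There is a bijection $\chi\mapsto\psi$ from $\Irr_{p'}(G)$ to $\Irr_{p'}(B)$ with
the following property. Let $(\Lalg,\omega)$ be a pair and let
$\lambda\in\Irr(L)$ lie over $\omega$. If $\chi$ is the only irreducible
constituent of $p'$-degree of $R_L^G(\lambda)$, then
$$(\Lalg_\psi,\theta_\psi)\preceq(\Lalg,\omega).$$
\end{theorem}

The case $\Lalg=\Galg$ is~(\ref{eq:rel}). The case $\Lalg=\Talg$ says that if
$\chi$ is the only $p'$-constituent of some $\Ind_B^G(\lambda)$ with
$\lambda\in\Irr(T)$, then $\psi$ is a linear constituent of the restriction of
$\chi$ to $B$. When $\Zz(\Galg)$ is connected, $R_L^G(\lambda)$ has at most one
$p'$-constituent, so the theorem applies to the cuspidal support of every
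$\chi$.

The second direction concerns degrees. A solvable group has a McKay bijection
$\chi\mapsto\psi$ such that $\psi(1)$ divides $\chi(1)$, by Turull~\cite{Tu}. The
same holds for $p$-solvable groups, by Rizo~\cite{Ri} and Geck~\cite{Ge}. This
fails for general finite groups, where Giannelli~\cite{Gi} has proposed the
weaker property $\psi(1)\leq\chi(1)$. We show that divisibility almost always
holds in defining characteristic. The group of rational points of the
simply-connected cover of $[\Galg,\Galg]$ is a direct product of
simply-connected groups of Lie type. Each factor is specified by a possibly
twisted type and a finite field, and we call these factors the \emph{components}
of $G$.

\begin{theorem}\label{div}
There is a finite set $\mathcal E$ of components, independent of $\Galg$ and of
$p$, with the following property. Suppose that either
\begin{enumerate}
\item[(i)] no component of $G$ belongs to $\mathcal E$, or
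\item[(ii)] $\Zz(\Galg)$ is connected and $F$ acts trivially on the root system.
\end{enumerate}
Then for every $\nu\in\Irr(Z)$ there is a bijection $\chi\mapsto\psi$ from
$\Irr_{p'}(G|\nu)$ to $\Irr_{p'}(B|\nu)$ such that $\psi(1)$ divides $\chi(1)$.
One can choose $\mathcal E$ without untwisted components with trivial center,
but it has to contain $\SL_2(5)$, $\SL_3(4)$ and $\SU_3(5)$.
\end{theorem}

In case~(ii), one bijection satisfies both theorems. We have not determined the
smallest possible $\mathcal E$: the proof bounds it effectively, but the bounds
are large. Neither theorem can be combined with Galois equivariance
(Remark~\ref{rk:sharp}), so in general our bijections differ from those
of~\cite{FT}.

The model for Theorem~\ref{main} is the bijection between words and multisets of
primitive necklaces~\cite{GR}. In arbitrary type we replace it by the
decomposition of the functions on chambers due to Varchenko and
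Gelfand~\cite{VG}, in the equivariant form of Sundaram and Welker~\cite{SW}.
Hyperplane complements were used earlier by Lehrer~\cite{Le} to count semisimple
classes.

Section~\ref{sec:levi} collects the results that we quote. In
Section~\ref{sec:conn} we suppose that the center is connected and compute the
number of $p'$-characters in each Harish-Chandra series from the Borel subgroup;
see Proposition~\ref{pbw}. In Section~\ref{sec:disc} we pass to an arbitrary
center and obtain Theorem~\ref{main}. Section~\ref{sec:div} reduces
Theorem~\ref{div} to two inequalities for each component (Lemma~\ref{crit}) and
proves them for all but finitely many components (Proposition~\ref{finite}).

\section{Levi subgroups and $p'$-characters}\label{sec:levi}
\subsection{Chambers}
For a pair $a=(\Lalg_a,\theta_a)$, let $N_a$ be its stabilizer in $W$. It has the
normal subgroup $W_a=\Nn_{L_a}(\Talg)/T$. Let $V_a$ be the real vector space
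spanned by the cocharacters of $\Zz(\Lalg_a)$ defined over $\F_q$. For $b\leq a$,
let $\mathcal P(b,a)$ be the set of $F$-stable parabolic subgroups of $\Lalg_a$
with Levi complement $\Lalg_b$. This is the set of chambers of a hyperplane
arrangement in $V_b$, whose flats are the spaces $V_c$ with $b\leq c\leq a$.

Put $\Lambda(a,a)=\Q$. For $b<a$ and $r=\dim V_b/V_a$, put
$$\Lambda(b,a)=\wt H_{r-2}\bigl(\{c\mid b<c<a\},\Q\bigr)\otimes
\operatorname{or}(V_b/V_a),$$
where $\wt H$ is the reduced homology of a poset and $\operatorname{or}$ is the
orientation line. The group $W$ permutes these spaces. We write $\Q S$ for the
vector space with basis $S$.

\begin{lemma}\label{chambers}
For $b\leq a$, there is an isomorphism of $\Q[N_a\cap N_b]$-modules
$$\Q\mathcal P(b,a)\simeq\bigoplus_{b\leq c\leq a}\Lambda(b,c).$$
\end{lemma}
\begin{proof}
The left side is $H^0$ of the complement of the arrangement. The right side is
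the expression for it given by the equivariant Goresky--MacPherson
formula~\cite[Theorem 2.5]{SW}.
\end{proof}

\subsection{Characters}\label{chars}
Our assumption on $p$ and $q$ passes to Levi subgroups. It ensures that
$[U,U]=[\Ualg,\Ualg]^F$ and that the $p'$-characters of $G$ are its semisimple
characters; see~\cite{Ho}, \cite[\S6]{Ma} and~\cite[1.4]{FT}. Let $\Galg^*$ be
dual to $\Galg$. For $s\in G^*$ semisimple, let $A(s)$ be the component group of
$\Cen_{\Galg^*}(s)$. The rational series of $s$ contains $|A(s)^F|$ semisimple
characters. They form one orbit under diagonal automorphisms and have degree
$|G^*:\Cen_{G^*}(s)|_{p'}$; see~\cite[Chapter 12]{DM}.

We fix a regular embedding $\Galg\subseteq\wt\Galg$. For a subgroup $\Halg$
containing $\Talg$, we put $\wt\Halg=\Halg\Zz(\wt\Galg)$, and we put
$\wt Z=\Zz(\wt\Galg)^F$. Restriction of irreducible characters from $\wt G$ to $G$
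is multiplicity free~\cite{Lu}. The same holds for restriction from $G$ to the
image of the simply-connected cover. To see this, apply~\cite{Lu} to a group with
connected center and simply-connected derived subgroup that maps onto $\wt\Galg$
with a central torus as kernel~\cite[\S1.7]{GM}. On the Borel side,
(\ref{eq:psi}) shows that every $p'$-character is multiplicity free on $U$.

We need the following part of the theorem of Farmar and Taylor.

\begin{theorem}[{\cite[Theorem A (i)--(iii)]{FT}}]\label{ft}
There is a bijection $\Irr_{p'}(G)\to\Irr_{p'}(B)$ which preserves the central
character on $Z$, commutes with multiplication by linear characters of $G$ of
order prime to $p$, and is equivariant for all automorphisms of $\Galg$ that
stabilize $\Balg$ and commute with $F$.
\end{theorem}

\section{Groups with connected center}\label{sec:conn}
In this section $\Zz(\Galg)$ is connected. The same is then true of every Levi
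subgroup, and the $p'$-characters $\chi_s$ of $G$ are indexed by the semisimple
classes of $G^*$.

The Harish-Chandra restriction of the Gelfand--Graev character of $G$ is that of
$L$, and duality commutes with $R_L^G$; see~\cite[Chapters 7 and 12]{DM}. Hence,
for $\lambda\in\Irr(L)$, the character $R_L^G(\lambda)$ has a $p'$-constituent if
and only if $\lambda$ has $p'$-degree. This constituent is then unique and has
multiplicity one, and we denote it by $j_L^G(\lambda)$. On semisimple classes,
$j_L^G$ is induced by the inclusion $L^*\subseteq G^*$.

Fix a group $C$ of linear characters of $G$ of order prime to $p$. We also view
$C$ as a central subgroup of $G^*$, so that $\chi_s\otimes z=\chi_{sz}$ for
$z\in C$. A character is \emph{$C$-invariant} if it is fixed under multiplication
by $C$. In this section we consider only the pairs $(\Lalg,\theta)$ such that $C$
is trivial on $Z_L$. If $b$ is such a pair and $b\leq a$, then so is $a$.

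For $a=(\Malg,\omega)$, let $X(a)$ and $Y(a)$ be the sets of $C$-invariant
characters in $\Irr_{p'}(M|\omega)$ and in $\Irr_{p'}(B\cap M|\omega)$
respectively. For $c\leq a$, the map $j$ sends $X(c)$ to $X(a)$. Let $E(a)$ be
the set of elements of $X(a)$ that do not come from any $X(c)$ with $c<a$.

The group $N_a/W_a$ acts on $X(a)$ and $E(a)$. It also acts on $Y(a)$, because
every coset of $W_a$ in $N_a$ contains exactly one element stabilizing
$\Balg\cap\Malg$.

\begin{lemma}\label{elliptic}
The map $j$ induces an $N_a$-equivariant bijection
$$\Bigl(\bigsqcup_{c\leq a}E(c)\Bigr)\big/W_a\longrightarrow X(a).$$
\end{lemma}
\begin{proof}
Only injectivity needs a proof. Let $a=(\Malg,\omega)$, let $\chi_s\in X(a)$ and
let $\Halg=\Cen_{\Malg^*}(s)$, which is connected. Call a split torus
$\Salg\subseteq\Halg$ \emph{admissible} if for every $z\in C$ some $g_z\in M^*$
centralizes $\Salg$ and conjugates $s$ to $sz$. Any such $g_z$ normalizes
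$\Halg$. We claim that the maximal admissible tori are conjugate under $H$.

Let $\Talg_1\subseteq\Balg_1$ be an $F$-stable maximal torus and Borel subgroup
of $\Halg$. The group $H$ is transitive on such couples. So for each $z\in C$,
there is an element of $M^*$ that stabilizes $(\Talg_1,\Balg_1)$ and conjugates
$s$ to $sz$, and it is unique up to $T_1$. Thus $C$ acts on $\Talg_1$. The largest
split subtorus $\Salg_1$ of $\Talg_1$ fixed pointwise by $C$ is admissible, and
all tori obtained in this way are $H$-conjugate.

Conversely, let $\Salg$ be admissible. Choose an $F$-stable maximal torus and
Borel subgroup $\Talg_1\subseteq\Balg_0$ of $\Cen_{\Halg}(\Salg)$, and a
cocharacter $\eta$ of $\Salg$ with $\Cen_{\Halg}(\eta)=\Cen_{\Halg}(\Salg)$. Let
$\Balg_1$ be the product of $\Balg_0$ with the unipotent radical of the parabolic
subgroup of $\Halg$ defined by $\eta$. After multiplication by an element of
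$\Cen_H(\Salg)$, each $g_z$ stabilizes $(\Talg_1,\Balg_0)$. It fixes $\eta$, so it
also stabilizes $\Balg_1$. Therefore $\Salg\subseteq\Salg_1$, which proves the
claim.

Now let $\lambda\in E(c)$ map to $\chi_s$, and put $\Lalg=\Lalg_c$. We may choose
$s$ in $L^*$ so that it labels $\lambda$. The maximal central split torus $\Salg$
of $\Lalg^*$ is admissible, since $\lambda$ is $C$-invariant. It is maximal
admissible. Otherwise, the centralizer of a larger admissible torus would be a
proper split Levi subgroup of $\Lalg^*$ in which $s$ labels a $C$-invariant
character, contrary to $\lambda\in E(c)$. As $\Lalg^*=\Cen_{\Malg^*}(\Salg)$, the
claim shows that $\chi_s$ determines $(\Lalg^*,s)$ up to $M^*$-conjugacy. The
torus $\Talg^*$ is maximally split in $\Lalg^*$, so $\chi_s$ determines
$(\Lalg,\lambda)$ up to $W_a$-conjugacy.
\end{proof}

\begin{lemma}\label{borel}
There is an $N_a$-equivariant bijection
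$$\Bigl(\bigsqcup_{b\leq a}\mathcal P(b,a)\Bigr)\big/W_a\longrightarrow Y(a).$$
When $\Lalg_a=\Galg$, it sends the elements of $\mathcal P(b,a)$ to characters
$\psi$ such that $a_\psi$ is $W$-conjugate to $b$.
\end{lemma}
\begin{proof}
Write $\Malg=\Lalg_a$. Every $W_a$-orbit of couples $(b,\Palg)$ contains one with
$\Palg\supseteq\Balg\cap\Malg$. It is unique, because the stabilizer $W_b$ of
$\Palg$ fixes $\theta_b$. The center of $\Lalg_b$ is connected, so $T$ is
transitive on the linear characters of $U\cap M$ whose associated Levi subgroup
is $\Lalg_b$. Hence~(\ref{eq:psi}) attaches a single character of $B\cap M$ to
$(b,\Palg)$. This character is $C$-invariant exactly when $C$ is trivial on
$Z_{L_b}$. The resulting bijection is compatible with the elements of $N_a$ that
stabilize $\Balg\cap\Malg$.
\end{proof}

In the next statement, a group in subscript denotes coinvariants.

\begin{proposition}\label{pbw}
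For every pair $a$, there is an isomorphism of $\Q N_a$-modules
$$\Q E(a)\simeq\Bigl(\bigoplus_{b\leq a}\Lambda(b,a)\Bigr)_{W_a}.$$
\end{proposition}
\begin{proof}
Denote the right side by $E'(a)$. Lemma~\ref{elliptic} gives
\begin{equation}\label{eq:X}
\Q X(a)\simeq\Bigl(\bigoplus_{c\leq a}\Q E(c)\Bigr)_{W_a}.
\end{equation}
Since $W_c\subseteq W_a$ for $c\leq a$, Lemmas~\ref{borel} and~\ref{chambers} give
\begin{equation}\label{eq:Y}
\Q Y(a)\simeq\Bigl(\bigoplus_{b\leq c\leq a}\Lambda(b,c)\Bigr)_{W_a}
\simeq\Bigl(\bigoplus_{c\leq a}E'(c)\Bigr)_{W_a}.
\end{equation}
These are isomorphisms of $N_a$-modules. Theorem~\ref{ft}, applied to $\Lalg_a$,
shows that $X(a)$ and $Y(a)$ are isomorphic $N_a$-sets.

By induction on $\dim\Lalg_a$, we have $\Q E(c)\simeq E'(c)$ as $N_c$-modules for
every $c<a$. So the sums over $c<a$ in~(\ref{eq:X}) and~(\ref{eq:Y}) are
isomorphic $N_a$-modules. By Maschke's theorem we may cancel them, which leaves
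$\Q E(a)\simeq E'(a)$.
\end{proof}

\begin{remark}\label{rk:cusp}
If $C=1$, then $E(a)$ is the set of cuspidal characters in $X(a)$. Thus the
number of $p'$-characters of $G$ whose cuspidal support has Levi subgroup and
central character conjugate to $a$ is the dimension of the space of
$N_a$-invariants in $\bigoplus_{b\leq a}\Lambda(b,a)$.
\end{remark}

\begin{corollary}\label{connected}
There is a bijection $\chi\mapsto\psi$ between the $C$-invariant characters in
$\Irr_{p'}(G)$ and in $\Irr_{p'}(B)$ such that $a_\psi\preceq a$ whenever
$\chi=j_{L_a}^G(\lambda)$ with $\lambda\in X(a)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{elliptic}, every $C$-invariant $\chi$ comes from $E(c)$ for a pair
$c$ that is unique up to $W$-conjugacy. Call the orbit of $c$ the type of $\chi$.
If $\chi$ comes from $X(a)$, then $c\preceq a$ by transitivity of $j$.

For two $W$-orbits of pairs $\mathfrak b$ and $\mathfrak c$, put
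$$m(\mathfrak b,\mathfrak c)=\dim\Bigl(
\bigoplus_{b\in\mathfrak b,\ c\in\mathfrak c,\ b\leq c}\Lambda(b,c)\Bigr)_W.$$
By Lemmas~\ref{chambers} and~\ref{borel}, the sum of these numbers over
$\mathfrak c$ is the number of $C$-invariant $\psi$ with $a_\psi\in\mathfrak b$.
By Proposition~\ref{pbw}, their sum over $\mathfrak b$ is the number of
$C$-invariant $\chi$ of type $\mathfrak c$. We can therefore choose a bijection
which matches exactly $m(\mathfrak b,\mathfrak c)$ characters $\chi$ of type
$\mathfrak c$ with characters $\psi$ such that $a_\psi\in\mathfrak b$. Finally,
$m(\mathfrak b,\mathfrak c)=0$ unless $b\preceq c$ for $b\in\mathfrak b$ and
$c\in\mathfrak c$.
\end{proof}

\section{Groups with disconnected center}\label{sec:disc}
We now drop the assumption on the center.

\begin{lemma}\label{konig}
Let $\Sigma\to S$ and $\Sigma'\to S'$ be maps of finite sets, all of whose fibers
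have the same size $k>0$, and let $f:\Sigma\to\Sigma'$ be a bijection. Then there
is a bijection $S\to S'$ in which every matched couple is the image of some
$(\sigma,f(\sigma))$.
\end{lemma}
\begin{proof}
The couples $(\sigma,f(\sigma))$ are the edges of a $k$-regular bipartite
multigraph on $S\sqcup S'$. It has a perfect matching by Hall's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\nu\in\Irr(Z)$ and an extension $\wt\nu$ of $\nu$ to $\wt Z$. Put
$K=\Irr(\wt G/G\wt Z)$. Let $H$ be $B$, or $L$ for some $\Lalg\in\mathcal L$. Then
$\wt H/H\wt Z\simeq\wt G/G\wt Z$, so $K$ acts on $\Irr_{p'}(\wt H|\wt\nu)$. Since
restriction is multiplicity free, a character $\wt\xi$ in this set restricts to a
sum of $|K_{\wt\xi}|$ distinct characters of $H$. Two such restrictions have a
common constituent only within a $K$-orbit, and every element of
$\Irr_{p'}(H|\nu)$ occurs.

Let $\Sigma(H)$ be the set of triples $(\wt\xi,k_1,k_2)$ with
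$\wt\xi\in\Irr_{p'}(\wt H|\wt\nu)$ and $k_1,k_2\in K_{\wt\xi}$. The $K$-orbit of
$\wt\xi$ accounts for $|K|\,|K_{\wt\xi}|$ triples. So there is a map
$\Sigma(H)\to\Irr_{p'}(H|\nu)$, with fibers of size $|K|$, which sends each triple
to a constituent of the restriction of its first entry.

For each $(k_1,k_2)$, apply Corollary~\ref{connected} to $\wt\Galg$ with
$C=\langle k_1,k_2\rangle$. These bijections preserve central characters, so
together they give a bijection $\Sigma(G)\to\Sigma(B)$. Lemma~\ref{konig} then
gives a bijection $\Irr_{p'}(G|\nu)\to\Irr_{p'}(B|\nu)$. Each matched couple
$(\chi,\psi)$ lies under a couple $(\wt\chi,\wt\psi)$ that is matched by
Corollary~\ref{connected} for some $C\leq K_{\wt\chi}$.

Suppose that $\chi$ is the only $p'$-constituent of $R_L^G(\lambda)$. Then
$\wt\chi$ occurs in $R_{\wt L}^{\wt G}(\Ind_L^{\wt L}\lambda)$, so
$\wt\chi=j(\wt\lambda)$ for some $\wt\lambda\in\Irr_{p'}(\wt L|\wt\nu)$ lying over
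$\lambda$. The restriction of $R_{\wt L}^{\wt G}(\wt\lambda)$ to $G$ is the sum of
the $R_L^G(\lambda')$, where $\lambda'$ runs over the $|K_{\wt\lambda}|$ conjugates
of $\lambda$ under $\wt L$. Each summand has exactly one $p'$-constituent. As
$\wt G/G$ is a $p'$-group, the $p'$-constituents of the sum are the
$|K_{\wt\chi}|$ constituents of the restriction of $\wt\chi$, each occurring once.
Hence $|K_{\wt\lambda}|=|K_{\wt\chi}|$.

Since $K_{\wt\lambda}\leq K_{\wt\chi}$, these groups are equal, and $\wt\lambda$ is
$C$-invariant. Corollary~\ref{connected} gives
$a_{\wt\psi}\preceq(\wt\Lalg,\wt\omega)$, where $\wt\omega$ is the central
character of $\wt\lambda$. Restricting to $G$, we obtain
$a_\psi\preceq(\Lalg,\omega)$.
\end{proof}

\section{Divisibility of degrees}\label{sec:div}
We denote the cyclotomic polynomials by $\Phi_e$. The $p'$-part of the order of a
finite reductive group is the value at $q$ of a product of cyclotomic
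polynomials. The multiplicity of $\Phi_e$ in this product is the largest of its
multiplicities in the orders of the $F$-stable maximal tori~\cite{BM}. In
particular, $|G^*:\Cen_{\Galg^*}(s)^{\circ F}|_{p'}$ is also such a product.

\subsection{Split groups with connected center}
\begin{proposition}\label{split}
Suppose that $\Zz(\Galg)$ is connected and that $F$ acts trivially on the root
system. Then the bijection of Theorem~\ref{main} satisfies $\psi(1)\mid\chi(1)$.
\end{proposition}
\begin{proof}
Let $(L,\lambda)$ be the cuspidal support of $\chi=\chi_s$, and let $r$ be the
semisimple rank of $\Lalg$. By the proof of Lemma~\ref{elliptic} with $C=1$, the
maximal central split torus of $\Lalg^*$ is a maximal split torus of
$\Cen_{\Galg^*}(s)$. So the split rank of this centralizer is $r$ less than that
of $\Galg^*$, and $(q-1)^r$ divides $\chi(1)$. On the other hand,
$\psi(1)=(q-1)^{r'}$, where $r'$ is the semisimple rank of $\Lalg_\psi$.
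Theorem~\ref{main} gives $r'\leq r$.
\end{proof}

\subsection{Reduction to components}
Suppose for the moment that $\Galg$ is simple and simply-connected, of rank $l$.
The group $A=\wt G/G\wt Z$ has order $d=|Z|$ and acts on $\Irr(G)$ and $\Irr(B)$
through $\wt T$. Let $\mathcal O$ be the set of $F$-orbits of simple roots, so that
$|T|=\prod_{o\in\mathcal O}(q^{|o|}-1)$. For $\psi\in\Irr_{p'}(B)$, let
$J(\psi)\subseteq\mathcal O$ correspond to $\Lalg_\psi$. The irreducible characters
of $\wt B$ above $\psi$ have degree
$$\delta(\psi)=|A:A_\psi|\,\psi(1)=\prod_{o\in J(\psi)}(q^{|o|}-1).$$

We say that $G$ is \emph{divisible} if, for every $\nu\in\Irr(Z)$ and every
$D\leq A$, there is a bijection $\chi\mapsto\psi$ between the $D$-fixed elements
of $\Irr_{p'}(G|\nu)$ and of $\Irr_{p'}(B|\nu)$ such that
$\delta(\psi)\mid\chi(1)$. If $G$ is untwisted and $d=1$, then
$\wt G=G\times\wt Z$, and $G$ is divisible by Proposition~\ref{split}.

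\begin{proposition}\label{reduction}
Let $\Galg$ be connected reductive. If all components of $G$ are divisible, then
the conclusion of Theorem~\ref{div} holds for $G$.
\end{proposition}
\begin{proof}
Let $G_i$ be the components, with Borel subgroups $B_i$ and groups $A_i$ as above.
Let $N$ be the product of $Z$ with the image of $\prod G_i$ in $G$. Then
$A'=G/N\simeq B/(B\cap N)$ embeds in $\prod A_i$. If $\nu_i$ is the pull-back of
$\nu$ to the center of $G_i$, then
$$\Irr_{p'}(N|\nu)=\prod_i\Irr_{p'}(G_i|\nu_i),\qquad
\Irr_{p'}(B\cap N|\nu)=\prod_i\Irr_{p'}(B_i|\nu_i).$$

Restriction from $G$ to $N$ is multiplicity free. So exactly $|A'_{\chi_0}|$
characters of $G$ lie above a given $\chi_0\in\Irr_{p'}(N|\nu)$. Consider the
triples $(\chi_0,x,y)$ with $x,y\in A'_{\chi_0}$. They can be mapped to
$\Irr_{p'}(G|\nu)$, with fibers of size $|A'|$, so that each triple goes to a
character above its first entry. The same holds for $B$.

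For fixed $x=(x_i)$ and $y=(y_i)$, take the product of the bijections attached to
the subgroups $D_i=\langle x_i,y_i\rangle$. This defines a bijection between the
two sets of triples, to which we apply Lemma~\ref{konig}. A matched couple
$(\chi,\psi)$ lies above characters $\chi_0=\bigotimes\chi_i$ and
$\psi_0=\bigotimes\psi_i$ with $\delta(\psi_i)\mid\chi_i(1)$ for all $i$. Now
$\psi(1)=|A':A'_{\psi_0}|\,\psi_0(1)$ divides $\prod\delta(\psi_i)$. This product
divides $\chi_0(1)$, which divides $\chi(1)$.
\end{proof}

\subsection{The case of simple groups}
In this subsection $\Galg$ is simple and simply-connected. We call
$\chi\in\Irr_{p'}(G)$ \emph{full} if it is $A$-invariant and $|T|$ divides
$\chi(1)$.

\begin{lemma}\label{crit}
Suppose that there is a divisor $m$ of $|T|$ such that, for every $\nu$,
\begin{align}
\#\{\psi\in\Irr_{p'}(B|\nu):\delta(\psi)\nmid m\}&\leq
\#\{\chi\in\Irr_{p'}(G|\nu):\chi\text{ is full}\},\label{eq:I}\\
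\#\{\chi\in\Irr_{p'}(G|\nu):m\nmid\chi(1)\}&\leq|T|/d.\label{eq:II}
\end{align}
Then $G$ is divisible.
\end{lemma}
\begin{proof}
Fix $\nu$ and $D$. The two sets of $D$-fixed characters have the same size, by
Theorem~\ref{ft}. Using~(\ref{eq:I}), match the $D$-fixed $\psi$ such that
$\delta(\psi)\nmid m$ with full characters. There are $|T|/d$ characters of $B$
over $\nu$ that are trivial on $U$; they are $A$-invariant and have $\delta=1$.
Using~(\ref{eq:II}), match the $D$-fixed $\chi$ such that $m\nmid\chi(1)$ with some
of these. No character has been used twice. All remaining characters satisfy
$\delta(\psi)\mid m$ or $m\mid\chi(1)$, respectively, and we match them
arbitrarily.
\end{proof}

Let $J$ be a random subset of $\mathcal O$ containing each $o$ independently with
probability $q^{-|o|}$. The number of $p'$-characters of $\wt B$ with a given
central character and a given support $J_0$ is
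$\prod_{o\notin J_0}(q^{|o|}-1)=q^l\Pr(J=J_0)$. Each has at most $d$ constituents
on $B$. Hence, for every $k$,
\begin{equation}\label{eq:tail}
\#\{\psi\in\Irr_{p'}(B|\nu):|J(\psi)|>k\}\leq d\,q^l\Pr(|J|>k).
\end{equation}

Let $\Talg_c^*$ be a Coxeter torus of $\Galg^*$, twisted if $G$ is twisted. Its
order and the corresponding Coxeter number $e$ are given in Table~\ref{tab:cox}.

\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c||c|c|c}
\text{Type}&e&|T_c^*|&\text{Type}&e&|T_c^*|\\ \hline
A_l&l+1&(q^{l+1}-1)/(q-1)&G_2&6&\Phi_6\\
B_l,\ C_l,\ {}^2D_l&2l&q^l+1&F_4,\ {}^3D_4&12&\Phi_{12}\\
D_l&2l-2&(q^{l-1}+1)(q+1)&E_6&12&\Phi_3\Phi_{12}\\
{}^2A_l,\ l\text{ odd}&2l&q^l+1&{}^2E_6&18&\Phi_{18}\\
{}^2A_l,\ l\text{ even}&2l+2&(q^{l+1}+1)/(q+1)&E_7&18&\Phi_2\Phi_{18}\\
&&&E_8&30&\Phi_{30}
\end{array}$$
\caption{Coxeter tori.}\label{tab:cox}
\end{table}

\begin{lemma}\label{full}
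If $q\geq4$ or $e>6$, then $\Irr_{p'}(G|\nu)$ contains at least
$q^l/(2d(e+1))$ full characters.
\end{lemma}
\begin{proof}
The table and the order formulas show that $|T_c^*|\geq q^l/2$ and that $|T|$
divides $|G|_{p'}/|T_c^*|$. So every $s\in T_c^*$ with
$\Cen_{\Galg^*}(s)=\Talg_c^*$ labels a single character, which is full. Its
central character is the image of $s$ under a surjective homomorphism
$T_c^*\to\Irr(Z)$. By~\cite{Spr}, the group $\Nn_{G^*}(\Talg_c^*)/T_c^*$ has order
at most $e$, and the Coxeter element $w$, twisted if necessary, has a regular
eigenline for each primitive $e$-th root of unity.

In type $A_1$ we obtain at least $\frac12(\frac{q+1}d-d)$ full characters over
$\nu$, which suffices. In the other types $e\geq3$, and Zsigmondy's theorem gives
a prime $r$ modulo which $q$ has order $e$. Then $r>e$, so $r$ divides neither
$d$, nor the order of $w$, nor the order of the absolute Weyl group.

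Let $t\in T_c^*$ have order $r$, and let $W_t$ be its stabilizer in the absolute
Weyl group. In the cocharacter lattice modulo $r$, the element $t$ is an
eigenvector of $w$ for an eigenvalue of order $e$. The group $W_t$ is normalized
by $w$ and has order prime to $r$. Its fixed points in the cocharacter lattice
over $\Z_r$ therefore contain an eigenvector of $w$ for a primitive $e$-th root of
unity. This vector is regular, so $W_t=1$.

Thus every $s\in T_c^*$ of order divisible by $r$ has centralizer $\Talg_c^*$.
These elements form a proportion at least $1-1/r\geq e/(e+1)$ of each fiber over
$\Irr(Z)$, and at most $e$ of them lie in one class of $G^*$. The bound follows.
\end{proof}

\begin{lemma}\label{divisors}
Let $y=5/2$ and $q\geq3$, or let $y=9/5$ and $q\geq2$. The number of effective
divisors of degree $n$ on the projective line over $\F_q$ that are sums of at
least $k$ closed points is at most $(n+1)^{26}q^ny^{-k}$.
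\end{lemma}
\begin{proof}
Let $N_i$ be the number of closed points of degree $i$, so that
$iN_i\leq\frac32q^i$. Give a sum of $k$ closed points the weight $y^k$. The
generating series of the weights is $\prod_i(1-yu^i)^{-N_i}$. The coefficient of
$u^n/n$ in its logarithm is
$$\sum_{ij=n}iN_iy^j\leq\frac32\,q^n\sum_{j\geq1}y\,(y/q)^{j-1}\leq27q^n.$$
So the series is bounded coefficientwise by $(1-qu)^{-27}$, whose $n$-th
coefficient is at most $(n+1)^{26}q^n$.
\end{proof}

\begin{proposition}\label{finite}
All but finitely many components satisfying our standing assumption are
divisible.
\end{proposition}
\begin{proof}
Suppose first that $q\geq2d^2l(e+1)$, and take $m=1$. Then~(\ref{eq:II}) is
trivial. Since $\Pr(J\neq\emptyset)\leq l/q$, inequality~(\ref{eq:I}) follows
from~(\ref{eq:tail}) and Lemma~\ref{full}. This leaves finitely many fields for
each type.

We may therefore assume that $\Galg$ is classical, that $l$ is large, and that
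$q<2d^2l(e+1)$. Then $q$, $d$ and $e$ are bounded by a fixed power of $l$. Put
$n=l+1$ in the linear and unitary types, and $n=l$ otherwise.

For $\chi\in\Irr_{p'}(G)$, choose a label $s\in G^*$. Lift it to a rational element
of $\operatorname{GL}_n$, $\operatorname{GU}_n$, $\operatorname{SO}_{2n+1}$, or of
the connected conformal symplectic or orthogonal group. In the first two cases,
the eigenvalues of the lift form a rational divisor of degree $n$ on the split or
non-split torus of dimension one. In the other cases, let $\mu$ be the multiplier
and let $t_i,\mu/t_i$ be the $n$ couples of eigenvalues, omitting one eigenvalue
$1$ for $\operatorname{SO}_{2n+1}$. The points $t_i+\mu/t_i$ form a rational
divisor on the affine line. In all cases we get an effective divisor of degree $n$
on the projective line over $\F_q$. Let $\Omega(\chi)$ be the number of its closed
points, counted with multiplicity.

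The divisor and the multiplier leave at most two possibilities for the geometric
class of $s$. Each geometric class accounts for at most $d^2$ semisimple
characters. So Lemma~\ref{divisors} gives
\begin{equation}\label{eq:omega}
\#\{\chi\in\Irr_{p'}(G):\Omega(\chi)\geq k\}\leq2d^2(n+1)^{26}q^{n+1}y^{-k}.
\end{equation}

An $F$-stable maximal torus containing $s$ corresponds to a permutation or a
signed permutation of $n$ letters. Each cycle contributes at least one closed
point to the divisor, and at most one factor $\Phi_1$ and one factor $\Phi_2$ to
the order of the torus. Hence $\Phi_1$ and $\Phi_2$ have multiplicity at most
$\Omega(\chi)$ in the order of $\Cen_{\Galg^*}(s)^{\circ F}$. Recall also that
$\chi(1)=|G^*:\Cen_{\Galg^*}(s)^{\circ F}|_{p'}/|A(s)^F|$, where $|A(s)^F|$ divides
$d$.

\smallskip
\emph{Non-unitary types.} If $q=2$, our assumption forces type $A_l$ with $d=1$,
which is already settled. So let $q\geq3$. Take
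$m=(q-1)^{\lfloor n/2\rfloor}$, multiplied by $q+1$ in type ${}^2D_n$. If
$\delta(\psi)\nmid m$, then $|J(\psi)|>n/2$. The expectation of $2^{|J|}$ is at most
$(4/3)^n$, so
$$\Pr(|J|>n/2)\leq(8/9)^{n/2}.$$
By~(\ref{eq:tail}) and Lemma~\ref{full}, inequality~(\ref{eq:I}) holds for large
$n$.

The multiplicity of $\Phi_1$ in $|G|$ is at least $n-1$, and so is that of $\Phi_2$
in type ${}^2D_n$. Moreover $d$ divides $(q-1)^2$. Therefore $m\mid\chi(1)$ whenever
$\Omega(\chi)\leq n/2-3$. By~(\ref{eq:omega}) with $y=5/2$, the left side
of~(\ref{eq:II}) is at most $q^n(2/5)^{n/2}$ times a fixed power of $n$. On the other
hand $|T|\geq q^l(2/3)^n$. As $2/5<(2/3)^2$, inequality~(\ref{eq:II}) holds for
large $n$.

\smallskip
\emph{Unitary type.} Take $m=(q^2-1)^{\lfloor n/6\rfloor}$. If
$\delta(\psi)\nmid m$, then $|J(\psi)|>n/6$. There are at most $n/2$ orbits in
$\mathcal O$, and all but at most one have length $2$. So the expectation of
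$(3/2)^{|J|}$ is at most $\frac54(9/8)^{n/2}$, and
$$\Pr(|J|>n/6)\leq\tfrac54\,(243/256)^{n/6}.$$
Again~(\ref{eq:I}) holds for large $n$.

The multiplicities of $\Phi_1$ and $\Phi_2$ in $|G|$ are $\lfloor n/2\rfloor$ and
$n-1$, and $d$ divides $q+1$. Therefore $m\mid\chi(1)$ whenever
$\Omega(\chi)\leq n/3-2$. By~(\ref{eq:omega}) with $y=9/5$, the left side
of~(\ref{eq:II}) is at most $q^n(5/9)^{n/3}$ times a fixed power of $n$. On the other
hand $|T|\geq\frac12q^l(3/4)^{n/2}$. As $(5/9)^2<(3/4)^3$,
inequality~(\ref{eq:II}) holds for large $n$.

\smallskip
In both cases the lower bound required for $n$ is independent of $q$, and
Lemma~\ref{crit} completes the proof.
\end{proof}

\subsection{Exceptions}
Table~\ref{tab:exc} lists the degrees of the $p'$-characters with trivial central
character for three components. Those for $G$ are taken from~\cite{Atlas}. For
$B$, the quotient $B/Z[U,U]$ is a Frobenius group of order $5\cdot2$, $16\cdot3$
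and $25\cdot8$ respectively.

\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
G&\Irr_{p'}(G|1)&\Irr_{p'}(B|1)\\ \hline
\SL_2(5)&1,3,3,4&1,1,2,2\\
\SL_3(4)&1,35,35,35,45,45,63,63&1,1,1,3,3,3,3,3\\
\SU_3(5)&1,21,28,28,28,84,126,126,126,144,144&1\ (\text{eight times}),8,8,8
\end{array}$$
\caption{Failure of divisibility.}\label{tab:exc}
\end{table}

In the three rows, $G$ has fewer degrees than $B$ that are divisible by $2$, $3$
and $8$ respectively. So no bijection as in Theorem~\ref{div} exists for these
groups.

\begin{proof}[Proof of Theorem~\ref{div}]
Let $\mathcal E$ be the set of components that satisfy our standing assumption
and are not divisible. It is finite by Proposition~\ref{finite}, and it contains
no untwisted component with trivial center. Case~(i) is
Proposition~\ref{reduction}, and case~(ii) is Proposition~\ref{split}. The last
assertion follows from Table~\ref{tab:exc}.
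\end{proof}

\begin{remark}\label{rk:sharp}
The words ``the only'' cannot be replaced by ``an'' in Theorem~\ref{main}. For
$\SL_2(5)$ and $\nu=1$, the characters of degrees $1$, $3$, $3$ lie in the
principal series, while $B$ has only two linear characters over $\nu$.

Neither theorem admits a bijection that is equivariant for the $p$-adic Galois
group. Let $G=\SL_2(q)$ with $q=4^f$. The unique non-linear character of $B$ is
rational and has degree $q-1$. The characters of $G$ of odd degree that are fixed
by the $2$-adic Galois group are labeled by the classes with $s\sim s^2$, that is,
by elements of order $1$ or $3$. Both lie in the principal series, and their
degrees $1$ and $q+1$ are not divisible by $q-1$.
\end{remark}

\end{document}
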